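\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\hh}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\rates}{\mathscr{R}}
\newcommand{\tr}{\operatorname{tr}}

\title{Quasi-stationary states for absorbed quantum Markov semigroups
and Feller processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an open quantum system whose Markovian evolution has an
absorbing subspace. A state is quasi-stationary if it is left unchanged
by the evolution conditioned on non-absorption. Such states are known to
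exist in finite dimension, and we treat the infinite dimensional case.
We attach to the semigroup an interval of rates, determined by its
behaviour at infinity. If the survival probability of some state decays
at a finite rate outside this interval, then there is a quasi-stationary
state with the same rate. The interval cannot be reduced, and no
irreducibility, Lyapunov function or minorization is needed. As a
consequence, the necessary and sufficient condition of Ferrari, Kesten,
Mart\'{\i}nez and Picco for countable Markov chains extends to quantum
Markov semigroups and to Feller processes on Polish spaces. We then
describe the possible rates, characterize the irreducible quantum
semigroups with a spectral gap, and apply the results to birth and death
models with coherent branching.
\end{abstract}

\bigskip
\textit{MSC 2020 subject.} Primary 81S22; secondary 47D07, 60J25, 46L53.

\section{Introduction and main results}

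\subsection{Introduction}

The Markovian evolution of an open quantum system with separable Hilbert
space $\hh$ is described by a quantum Markov semigroup, that is, a weak*
continuous semigroup of normal, unital, completely positive maps on
$B(\hh)$. Suppose that a closed subspace $\hh_0$ cannot be left: states
supported in $\hh_0$ remain supported there. It may be the vacuum, a
space of dark states, or the target of a dissipative preparation. The
semigroup then restricts to a semigroup $(T_t)$ on $B(\kk)$, where
$\kk=\hh_0^\perp$, which describes the system before absorption (see
\cite[Section 2]{DFGY}).

We treat this situation together with its classical counterpart.
Throughout the paper $(T_t:t\ge0)$ is a semigroup of positive linear maps
on an algebra $\A$, with $T_0=\mathrm{Id}$ and $T_t1\le1$, in one of the
following two cases.
\begin{itemize}
\item[(Q)] $\A=B(\kk)$, where $\kk$ is a separable Hilbert space of
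infinite dimension, and the maps $T_t$ are normal. A \emph{state} is a
density operator $\rho$, and $\rho(a)=\tr(\rho a)$.
\item[(C)] $\A=C_b(X)$, where $X$ is a non-compact Polish space, and the
maps $T_t$ are given by sub-Markov kernels $T_t(x,dy)$. A \emph{state} is
a Borel probability measure $\rho$, and $\rho(a)=\int a\,d\rho$.
\end{itemize}
We assume that $t\mapsto\rho(T_ta)$ is continuous for every state $\rho$
and every $a\in\A$. For a linear functional $\omega$ on $\A$ we write
$\omega T_t=\omega\circ T_t$. The semigroup is \emph{irreducible} if, for
every state $\rho$ and every non-zero $a\ge0$, we have $\rho(T_ta)>0$ for
some $t$. Irreducibility and complete positivity are assumed only where
stated.

Put $Q_t=T_t1$. This family is non-increasing, and $\rho(Q_t)$ is the
probability of surviving until time $t$ from $\rho$. The \emph{decay
rate} of $\rho$ is
\begin{equation}
\alpha(\rho)=\liminf_{t\to\infty}\,-\frac1t\log\rho(Q_t)\in[0,\infty].
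\end{equation}

\begin{definition}
A state $\nu$ is a quasi-stationary state (q.s.s.) if
$\nu T_t=\nu(Q_t)\,\nu$ for all $t\ge0$.
\end{definition}

For a q.s.s.\ the function $t\mapsto\nu(Q_t)$ is continuous and
multiplicative. Hence
\begin{equation}\label{eigen}
\nu T_t=e^{-\alpha t}\nu\qquad(t\ge0),
\end{equation}
with $\alpha=\alpha(\nu)<\infty$. We denote by $\rates$ the set of the
rates of all q.s.s.

\medskip

In case (C) these states are the quasi-stationary distributions, whose
study goes back to Yaglom \cite{Yaglom}. A birth and death chain has
none, exactly one, or a continuum of them \cite{vanDoorn}. The basic
existence theorem on a countable space is due to Ferrari, Kesten,
Mart\'{\i}nez and Picco \cite{FKMP}. It concerns irreducible chains whose
absorption time is finite and tends to infinity in probability with the
starting point. For them, a quasi-stationary distribution exists if and
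only if the absorption time has an exponential moment. The countable
theory was developed further in \cite{BJ} by means of Martin boundaries.
For one-dimensional diffusions with killing, the answer depends on a
comparison with the killing rate at infinity \cite{SE,KS}. On general
spaces, the criteria that we know rest on a Lyapunov function or on a
compactness property, see for instance \cite{CMMS,CV,BCOV}. They are
sufficient conditions, and they produce a single rate.

In the quantum case, existence of invariant states in infinite dimension
was studied in \cite{FR}. The above definition of q.s.s.\ is that of
Dhahri, Fagnola, Girotti and Yoo \cite{DFGY}. They proved existence in
finite dimension, and uniqueness under irreducibility, from the
Perron--Frobenius theorem of \cite{EHK}. They also proposed to study the
situation where there are several q.s.s.\ and, in finite dimension, to
determine which eigenvalues correspond to a q.s.s. Their work leaves open
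the existence problem in infinite dimension, where the set of states is
not compact and there may be no q.s.s.\ at all. This is the problem that
we address.

\subsection{The main results}

Two functions describe the semigroup at infinity. In case (Q) we put
\begin{equation}\label{mdQ}
m(t)=\min\operatorname{spec}_{\rm ess}(Q_t),\qquad
d(t)=\inf_P\|T_t(1-P)\|,
\end{equation}
where $P$ runs over the orthogonal projections of finite rank. In case
(C) we put
\begin{equation}\label{mdC}
m(t)=\sup_K\,\inf_{x\notin K}Q_t(x),\qquad
d(t)=\inf_K\,\sup_{x\in X}T_t(x,X\setminus K),
\end{equation}
where $K$ runs over the compact sets. Thus $m(t)$ is the least
probability of surviving when starting from infinity, and $d(t)$ is the
largest probability of being alive at infinity at time $t$. The
associated rates, with values in $[0,\infty]$, are
\begin{equation}\label{apm}
\alpha_-=\limsup_{t\to\infty}\,-\frac1t\log d(t),\qquad
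\alpha_+=\liminf_{t\to\infty}\,-\frac1t\log m(t).
\end{equation}
The interval $[\alpha_-,\alpha_+]$ is empty when $\alpha_->\alpha_+$.

\begin{theorem}\label{main}
Let $\rho$ be a state whose decay rate is finite and does not belong to
$[\alpha_-,\alpha_+]$. Then there exists a q.s.s.\ with rate
$\alpha(\rho)$.
\end{theorem}

Outside $[\alpha_-,\alpha_+]$, the rates of q.s.s.\ are therefore exactly
the finite decay rates of states. The theorem is proved in Section
\ref{sec-exist}. We also show there that no point can be removed from the
exceptional interval, and we compute bounds on this interval for Feller
processes killed by a potential.

The next result, proved in Section \ref{sec-rates}, describes the rates
above $\alpha_+$. Put $\alpha_*=\sup_\rho\alpha(\rho)$.

\begin{theorem}\label{structure}
Assume that $\alpha_*>\alpha_+$.
\begin{itemize}
\item[(i)] We have $\alpha_*<\infty$ and $\alpha_*\in\rates$.
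\item[(ii)] If the semigroup is irreducible, then
$\rates\cap(\alpha_+,\infty)=(\alpha_+,\alpha_*]$.
\item[(iii)] In case (Q), with or without irreducibility, there is
$\alpha_e\in[\alpha_+,\alpha_*]$ such that
$(\alpha_+,\alpha_e]\subseteq\rates$, while $\rates\cap(\beta,\infty)$ is
finite for every $\beta>\alpha_e$.
\end{itemize}
\end{theorem}

The hypothesis of \cite{FKMP} on the absorption time reads
\begin{equation}\label{remote}
m(t)=1\quad\hbox{for all }t\ge0 .
\end{equation}
In case (Q) it says that the operators $1-Q_t$ are compact. In case (C)
it says that the sets $\{x:Q_t(x)\le1-\varepsilon\}$, $\varepsilon>0$,
are compact. It gives $\alpha_+=0$, so Theorem \ref{structure} and
\eqref{eigen} yield the following.

\begin{corollary}\label{fkmp}
Assume \eqref{remote}, in case (Q) or (C). A q.s.s.\ with positive rate
exists if and only if
$$
\int_0^\infty e^{\varepsilon t}\rho(Q_t)\,dt<\infty
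$$
for some state $\rho$ and some $\varepsilon>0$. In that case there is a
q.s.s.\ with the maximal rate $\alpha_*$. If moreover the semigroup is
irreducible, the positive rates of q.s.s.\ form the interval
$(0,\alpha_*]$.
\end{corollary}

For irreducible chains on a countable space we claim no novelty for this
corollary, see \cite{FKMP,BJ}.

Below $\alpha_-$ the picture is that of finite dimension. Let
$\alpha_0=-\lim_{t\to\infty}t^{-1}\log\|Q_t\|$; the limit exists because
$\|Q_t\|=\|T_t\|$ is submultiplicative. The following is proved in
Section \ref{sec-unique}.

\begin{theorem}\label{gap}
In case (Q), assume that the semigroup is completely positive and
irreducible. The following are equivalent:
\begin{itemize}
\item[(i)] $\alpha_0<\alpha_-$;
\item[(ii)] $\alpha_0<\infty$, and there are a state $\nu$, an injective
bounded operator $h\ge0$ and constants $C,\gamma>0$ such that
$$
\big\|e^{\alpha_0t}\rho T_t-\rho(h)\,\nu\big\|_1\le Ce^{-\gamma t}
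$$
for all states $\rho$ and all $t\ge0$.
\end{itemize}
When they hold, $\nu$ is the only q.s.s., and for every state $\rho$ the
conditioned state $\rho T_t/\rho(Q_t)$ converges to $\nu$ exponentially
fast in trace norm.
\end{theorem}

We do not study the convergence of the conditioned states under
\eqref{remote}. In Section \ref{sec-bd} we verify the hypotheses of both
regimes for a class of unbounded Lindblad generators.

\medskip

Let us indicate where the methods come from. We look for an eigenvector
in the dual of $\A$, where compactness is automatic, and show afterwards
that it is a state. For $\A=C_b(X)$ this is the scheme of Collet,
Mart\'{\i}nez, M\'el\'eard and San Mart\'{\i}n \cite{CMMS}, who carry out
the second step with a Lyapunov function. We use instead a decomposition
of Lebesgue type, one part of which is preserved by the evolution. An
argument of this kind appears in \cite{CMMS} for absolute continuity with
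respect to a reference measure. Positive eigenvectors of adjoint
operators go back to Krein \cite{KR}, and the weighted averages that
select the rate are a variant of Patterson's construction
\cite{Patterson}. Limits of normalized Green measures, used in Section
\ref{sec-rates}, are familiar from Martin boundary theory (see
\cite{BJ}). The treatment of the peripheral spectrum in Section
\ref{sec-unique} follows \cite{EHK,Groh}.

\section{Normal and singular functionals}

\subsection{The decomposition}

A positive linear functional on $\A$ is called \emph{normal} if it is a
nonnegative multiple of a state. Every positive linear functional
$\omega$ has a decomposition into positive functionals
$$
\omega=\omega^{\rm n}+\omega^{\rm s},
$$
defined as follows.

In case (Q), $\omega^{\rm n}$ is the normal functional that agrees with
$\omega$ on compact operators. The remainder $\omega^{\rm s}$ is positive
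and vanishes on compact operators \cite[Section III.2]{Takesaki}.

In case (C), we identify $C_b(X)$ with the continuous functions on the
Stone--\v{C}ech compactification $\beta X$, and $\omega$ with a Radon
measure on $\beta X$. Since $X$ is Polish, it is a $G_\delta$ subset of
$\beta X$. We let $\omega^{\rm n}$ and $\omega^{\rm s}$ be the
restrictions of $\omega$ to $X$ and to $\beta X\setminus X$.

In both cases $\omega^{\rm n}$ is normal, the map
$\omega\mapsto\omega^{\rm s}$ is additive and positively homogeneous, and
$\omega$ is normal if and only if $\omega^{\rm s}(1)=0$. In case (C) the
last assertion uses the tightness of finite Borel measures on $X$.

\subsection{Evolution of the singular part}

\begin{lemma}\label{singular}
For every positive linear functional $\omega$ on $\A$ and every $t\ge0$,
\begin{equation}\label{two}
\omega(Q_t)\ge m(t)\,\omega^{\rm s}(1)
\qquad\hbox{and}\qquad
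(\omega T_t)^{\rm s}(1)\le d(t)\,\omega^{\rm s}(1).
\end{equation}
\end{lemma}

\begin{proof}
We have $\omega(Q_t)\ge\omega^{\rm s}(Q_t)$. Moreover
$\omega^{\rm n}T_t$ is normal, so that
$(\omega T_t)^{\rm s}=\mu^{\rm s}$, where $\mu=\omega^{\rm s}T_t$.

Consider case (Q). The positive part of $m(t)-Q_t$ is compact, so it is
annihilated by $\omega^{\rm s}$. This gives the first inequality. If $P$
has finite rank, then
$$
\mu^{\rm s}(1)=\mu^{\rm s}(1-P)\le\mu(1-P)
\le\omega^{\rm s}(1)\,\|T_t(1-P)\|,
$$
which gives the second one.

Consider case (C), and let $K\subseteq X$ be compact. Every point of
$\beta X\setminus X$ lies in the closure of $X\setminus K$. Hence the
extension of $Q_t$ is at least $\inf_{x\notin K}Q_t(x)$ on
$\beta X\setminus X$, and the first inequality follows. Since $\mu$ is a
Radon measure and $\beta X\setminus K$ is open,
\begin{align*}
\mu^{\rm s}(1)\le\mu(\beta X\setminus K)
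&=\sup\{\omega^{\rm s}(T_tf): f\in C_b(X),\ 0\le f\le1,\ f|_K=0\}\\
&\le\omega^{\rm s}(1)\,\sup_{x\in X}T_t(x,X\setminus K).
\end{align*}
This gives the second inequality.
\end{proof}

\section{Proof of the existence of q.s.s.}\label{sec-exist}

We first show that, outside $[\alpha_-,\alpha_+]$, it is enough to solve
\eqref{eigen} approximately. We then construct approximate solutions with
the required rate.

\subsection{An abstract criterion}

Let $\mathscr K$ be the set of positive linear functionals $\omega$ on
$\A$ with $\omega(1)=1$. It is weak* compact by the Banach--Alaoglu
theorem.

\begin{proposition}\label{abstract}
Let $\alpha\in[0,\infty)\setminus[\alpha_-,\alpha_+]$. Assume that there
is a sequence $(\omega_n)$ in $\mathscr K$ such that
$$
\lim_{n\to\infty}\|e^{\alpha u}\omega_nT_u-\omega_n\|=0
\qquad\hbox{for every }u\ge0 .
$$
Then $\alpha\in\rates$. In particular, every finite limit point of
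$\rates$ outside $[\alpha_-,\alpha_+]$ belongs to $\rates$.
\end{proposition}

\begin{proof}
Let $\omega\in\mathscr K$ be a weak* cluster point of $(\omega_n)$. For
fixed $a$ and $u$ we have $\omega_n(e^{\alpha u}T_ua-a)\to0$. Therefore
$\omega T_u=e^{-\alpha u}\omega$ for all $u\ge0$.

Put $p=\omega^{\rm s}(1)$. The inequalities \eqref{two} become
$$
e^{-\alpha t}\ge m(t)\,p\qquad\hbox{and}\qquad
e^{-\alpha t}p\le d(t)\,p .
$$
If $p>0$, the first one gives $\alpha\le\alpha_+$ and the second one
gives $\alpha\ge\alpha_-$. This is excluded. So $p=0$, and $\omega$ is a
state satisfying \eqref{eigen}.

For the last assertion, take for $\omega_n$ a q.s.s.\ with rate
$\alpha_n$, where $\alpha_n\to\alpha$.
\end{proof}

\subsection{Weighted averages and the proof of Theorem \ref{main}}

Write $\alpha=\alpha(\rho)$ and $s(t)=\rho(Q_t)$, so that
$|\rho(T_ta)|\le\|a\|\,s(t)$. Fix $\varepsilon\in(0,1)$. By the
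definition of $\alpha$, we have $s(t)\le e^{-(\alpha-\varepsilon/2)t}$
for all large $t$, and we can choose $\tau\ge\varepsilon^{-2}$ with
$s(\tau)\ge e^{-(\alpha+\varepsilon/2)\tau}$. Put
$w(t)=e^{-\varepsilon|t-\tau|}$ and
$$
\varphi(a)=\int_0^\infty w(t)\,e^{\alpha t}\rho(T_ta)\,dt .
$$
The integral converges and defines a positive functional on $\A$. Since
$s$ is non-increasing, the contribution of $[\tau-1,\tau]$ gives
\begin{equation}\label{lower}
\varphi(1)\ge e^{-1-\alpha}e^{\alpha\tau}s(\tau)
\ge e^{-1-\alpha}e^{-\varepsilon\tau/2}.
\end{equation}
For $u\ge0$, a change of variable shows that
\begin{align*}
e^{\alpha u}\varphi(T_ua)-\varphi(a)
={}&\int_u^\infty\big(w(t-u)-w(t)\big)e^{\alpha t}\rho(T_ta)\,dt\\
&-\int_0^uw(t)\,e^{\alpha t}\rho(T_ta)\,dt .
\end{align*}
We have $|w(t-u)-w(t)|\le(e^{\varepsilon u}-1)\,w(t)$ for all $t$, and
$w(t)\le e^{u}e^{-\varepsilon\tau}$ for $t\le u$. By \eqref{lower} and
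$\varepsilon\tau\ge1/\varepsilon$, the functional
$\omega_\varepsilon=\varphi/\varphi(1)\in\mathscr K$ satisfies
$$
\|e^{\alpha u}\omega_\varepsilon T_u-\omega_\varepsilon\|
\le(e^{\varepsilon u}-1)+u\,e^{(1+\alpha)(1+u)}e^{-1/(2\varepsilon)} .
$$
The right-hand side tends to $0$ with $\varepsilon$. Proposition
\ref{abstract} now gives Theorem \ref{main}. \qed

\medskip

The proof uses the algebra only through Lemma \ref{singular}. Hence the
theorem holds for normal positive semigroups on any von Neumann algebra,
if one uses the decomposition of \cite[Section III.2]{Takesaki} and lets
$m(t)$ and $d(t)$ be the best constants in \eqref{two}. In finite
dimension there is no singular part, and the same proof shows that the
rates of q.s.s.\ are exactly the decay rates of states.

\subsection{Optimality of the interval}

\begin{proposition}
Let $0\le r_1\le r_2<\infty$. There is a completely positive semigroup of
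type (Q) with $[\alpha_-,\alpha_+]=[r_1,r_2]$, for which every point of
$[r_1,r_2]$ is the decay rate of a state, and which has no q.s.s.
\end{proposition}

\begin{proof}
Take $\kk=L^2([0,1])$ and $k(x)=r_1+(r_2-r_1)\min(2x,1)$. Let $V_t$ be
the multiplication by $\exp(itx-tk(x)/2)$, and put $T_ta=V_t^*aV_t$.

The operator $Q_t$ is the multiplication by $e^{-tk}$, whose essential
spectrum is $[e^{-r_2t},e^{-r_1t}]$. Hence $m(t)=e^{-r_2t}$. The operator
$T_t(1-P)$ lies between $0$ and $Q_t$ and differs from $Q_t$ by an
operator of finite rank. Hence $d(t)=e^{-r_1t}$. For $x_0\in[0,1/2]$, the
normalized indicator function of $[x_0,1]$ defines a pure state with
decay rate $k(x_0)$.

A q.s.s.\ with rate $\alpha$ would have a kernel $\nu\in L^2([0,1]^2)$
such that, for almost every $(x,y)$ and all rational $t\ge0$,
$$
e^{it(x-y)-t(k(x)+k(y))/2}\,\nu(x,y)=e^{-\alpha t}\nu(x,y).
$$
This forces $\nu(x,y)=0$ for almost every $(x,y)$ with $x\neq y$, that
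is, $\nu=0$.
\end{proof}

\subsection{Processes killed by a potential}

Assume that $X$ is also locally compact. Let $(\xi_t)$ be a conservative
Markov process whose transition semigroup is strongly continuous on
$C_0(X)$, and let $\kappa\ge0$ be bounded and continuous. The
Feynman--Kac semigroup
$$
T_tf(x)=\mathbb E_x\Big(f(\xi_t)\,e^{-\int_0^t\kappa(\xi_u)du}\Big)
$$
is of type (C). Let $\kappa_-$ and $\kappa_+$ be the lower and upper
limits of $\kappa$ at infinity. The next statement is an analogue of the
existence results of \cite{SE,KS} that needs neither dimension one, nor
reversibility, nor continuous paths.

\begin{proposition}
Every decay rate $\alpha(\rho)$ outside $[\kappa_-,\kappa_+]$ is the rate
of a quasi-stationary distribution.
\end{proposition}

\begin{proof}
All decay rates are at most $\|\kappa\|_\infty$. For a compact set $K$
and $u\ge0$ we have $\mathbb P_x(\xi_u\in K)\to0$ as $x\to\infty$. By
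dominated convergence, the expected time spent in $K$ before time $t$
also tends to $0$. Since $\kappa$ is bounded, it follows that
$$
e^{-\kappa_+t}\le\liminf_{x\to\infty}Q_t(x)
\le\limsup_{x\to\infty}Q_t(x)\le e^{-\kappa_-t}.
$$
Thus $m(t)\ge e^{-\kappa_+t}$. The map $x\mapsto T_t(x,\cdot)$ is weakly
continuous, so by Prohorov's theorem it sends compact sets to tight
families. Therefore
$d(t)\le\limsup_{x\to\infty}Q_t(x)\le e^{-\kappa_-t}$. We obtain
$[\alpha_-,\alpha_+]\subseteq[\kappa_-,\kappa_+]$, and Theorem \ref{main}
applies.
\end{proof}

\section{The set of rates}\label{sec-rates}

\subsection{Two lemmas}

The first lemma excludes decay faster than exponential.

\begin{lemma}\label{bounded}
If $\alpha_+<\infty$, then $\alpha_*<\infty$.
\end{lemma}

\begin{proof}
We claim that $Q_{t_0}\ge c$ for some $t_0>0$ and some $c>0$. Otherwise
there are states $\rho_n$ with $\rho_n(Q_{1/n})\le1/n$. A weak* cluster
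point $\omega\in\mathscr K$ of $(\rho_n)$ satisfies $\omega(Q_t)=0$ for
all $t>0$. Since $\alpha_+<\infty$, we have $m(t)>0$ for some $t>0$, and
Lemma \ref{singular} shows that $\omega$ is a state. But then
$\omega(Q_t)\to1$ as $t\to0$, a contradiction.

The claim and the positivity of $T_{t_0}$ give $Q_{nt_0}\ge c^n$ for all
$n$. Hence $\alpha(\rho)\le t_0^{-1}\log(1/c)$ for every state $\rho$.
\end{proof}

For a normal functional $\rho$ and $\alpha>0$, put
$$
Z_\alpha(\rho)=\int_0^\infty e^{\alpha t}\rho(Q_t)\,dt .
$$
In case (Q), let $\DD_\alpha$ be the set of $\psi\in\kk$ with
$Z_\alpha(|\psi\rangle\langle\psi|)<\infty$. It is a linear subspace, and
we call it \emph{large} if its dimension is infinite. In case (C), let
$\DD_\alpha$ be the set of $x\in X$ with $Z_\alpha(\delta_x)<\infty$. We
call it \emph{large} if it is not relatively compact. In both cases
$\DD_\alpha$ decreases as $\alpha$ increases.

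\begin{lemma}\label{large}
If $\alpha_+<\alpha<\infty$ and $\DD_\alpha$ is large, then
$\alpha\in\rates$.
\end{lemma}

\begin{proof}
In case (Q), let $\rho_n=|\psi_n\rangle\langle\psi_n|$, where $(\psi_n)$
is an orthonormal sequence in $\DD_\alpha$. In case (C), let
$\rho_n=\delta_{x_n}$, where $(x_n)$ is a sequence in $\DD_\alpha$ with
no subsequence converging in $X$. By \eqref{mdQ} or \eqref{mdC} we have
$\liminf_n\rho_n(Q_t)\ge m(t)$ for all $t$.

Fix $\beta\in(\alpha_+,\alpha)$. The function $m$ is non-increasing, and
$m(t)\ge e^{-\beta t}$ for arbitrarily large $t$. Hence
$\int_0^\infty e^{\alpha t}m(t)\,dt=\infty$. By Fatou's lemma the finite
numbers $Z_\alpha(\rho_n)$ tend to infinity. The functionals
$$
\omega_n(a)=\frac1{Z_\alpha(\rho_n)}
\int_0^\infty e^{\alpha t}\rho_n(T_ta)\,dt
$$
belong to $\mathscr K$ and satisfy
$\|e^{\alpha u}\omega_nT_u-\omega_n\|\le ue^{\alpha u}/Z_\alpha(\rho_n)$.
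We conclude by Proposition \ref{abstract}.
\end{proof}

\subsection{Proof of Theorem \ref{structure}}

(i) The hypothesis implies $\alpha_+<\infty$, so $\alpha_*<\infty$ by
Lemma \ref{bounded}. Choose states $\rho_n$ with
$\alpha(\rho_n)>\alpha_+$ and $\alpha(\rho_n)\to\alpha_*$. By Theorem
\ref{main} each $\alpha(\rho_n)$ belongs to $\rates$, and by Proposition
\ref{abstract} so does $\alpha_*$.

\medskip

(ii) Clearly $\rates\subseteq[0,\alpha_*]$. Let
$\alpha\in(\alpha_+,\alpha_*)$, and let $\nu$ be a q.s.s.\ with rate
$\alpha_*$. Then $Z_\alpha(\nu)<\infty$. In case (Q) this implies that
the eigenvectors of $\nu$ with non-zero eigenvalue lie in $\DD_\alpha$.
In case (C) it implies $\nu(\DD_\alpha)=1$.

If $\DD_\alpha$ were not dense, there would be a non-zero $a\ge0$ with
$\nu(a)=0$: the projection onto $\DD_\alpha^\perp$, or the function
$\min(1,\operatorname{dist}(\cdot,\DD_\alpha))$. By \eqref{eigen} we
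would have $\nu(T_ta)=0$ for all $t$, contradicting irreducibility. So
$\DD_\alpha$ is dense, hence large, and Lemma \ref{large} gives
$\alpha\in\rates$.

\medskip

(iii) Put
$$
\alpha_e=\sup\big(\{\alpha_+\}\cup
\{\alpha>\alpha_+:\dim\DD_\alpha=\infty\}\big).
$$
A unit vector of $\DD_\alpha$ defines a state with decay rate at least
$\alpha$, so $\alpha_e\le\alpha_*$. Lemma \ref{large} and Proposition
\ref{abstract} give $(\alpha_+,\alpha_e]\subseteq\rates$.

Let $\beta>\alpha_e$, so that $\dim\DD_\beta<\infty$. Let
$\nu=\sum_ip_i|\psi_i\rangle\langle\psi_i|$ be a q.s.s.\ with rate
$\alpha>\beta$, where $p_i>0$ and the $\psi_i$ are orthonormal. Each
$\psi_i$ belongs to $\DD_{\alpha'}$ for all $\alpha'\in[\beta,\alpha)$.
In particular the sum is finite. Since $Z_\alpha(\nu)=\infty$, some
$\psi_i$ does not belong to $\DD_\alpha$. Thus
$\dim\DD_\alpha<\dim\DD_{\alpha'}$ for all $\alpha'\in[\beta,\alpha)$.
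There are at most $\dim\DD_\beta$ values of $\alpha$ with this property.
\qed

\section{Uniqueness and convergence}\label{sec-unique}

In this section we prove Theorem \ref{gap}.

Assume (ii). For a state $\rho$ and a projection $P$ of finite rank,
$$
\rho\big(T_t(1-P)\big)\le
e^{-\alpha_0t}\big(\|h\|\,\nu(1-P)+Ce^{-\gamma t}\big).
$$
Hence $d(t)\le Ce^{-(\alpha_0+\gamma)t}$, which gives (i). Since $h$ is
injective, $\rho(h)>0$ for every state, and the convergence of the
conditioned states follows. The limit $\nu$ is a q.s.s., as one sees by
applying (ii) at the times $t$ and $t+u$ and letting $t\to\infty$. It is
the only one, because a q.s.s.\ coincides with its conditioned states.

From now on we assume (i) and prove (ii).

\subsection{The spectral expansion}

Let $S_t$ be the predual of $T_t$, acting on the trace class operators,
so that $S_t\rho=\rho T_t$. This semigroup is weakly continuous, hence
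strongly continuous \cite[Section I.5]{EN}. Put $R_t=e^{\alpha_0t}S_t$
and let $G$ be its generator. Since $\|S_t\|=\|Q_t\|$, every $R_t$ has
spectral radius $1$.

If $\sigma\ge0$ is of trace class, the Cauchy--Schwarz inequality applied
to $\sigma-P\sigma P=(1-P)\sigma+P\sigma(1-P)$ gives
$$
\|\sigma-P\sigma P\|_1\le
2\,(\tr\sigma)^{1/2}\big(\tr\sigma(1-P)\big)^{1/2}.
$$
A trace class operator $x$ can be written as $x_1-x_2+i(x_3-x_4)$ with
$x_j\ge0$ and $\sum_j\tr x_j\le2\|x\|_1$. The map $x\mapsto P(S_tx)P$ has
finite rank. Therefore the distance from $R_t$ to the compact operators
is at most
$$
4\,e^{\alpha_0t}\big(\|Q_t\|\,d(t)\big)^{1/2}.
$$
By (i) this is smaller than $1$ for some $t$, so the semigroup $(R_t)$ is
quasi-compact.

We use the structure theorem for such semigroups \cite[Section V.3]{EN}.
The spectrum of $G$ in the closed right half-plane consists of finitely
many eigenvalues $\lambda_j$, whose spectral projections $E_j$ have
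finite rank. The operators $(G-\lambda_j)E_j$ are nilpotent, and for some
$\gamma>0$,
\begin{equation}\label{expansion}
R_t=\sum_je^{\lambda_jt}\sum_{l\ge0}\frac{t^l}{l!}(G-\lambda_j)^lE_j
+O(e^{-\gamma t})
\end{equation}
in operator norm. As the spectral radius is $1$, there is at least one
$\lambda_j$, and all of them are purely imaginary.

\begin{lemma}\label{peripheral}
One of the eigenvalues is $\lambda_0=0$, and only the terms with $l=0$
occur in \eqref{expansion}. The projection $E_0$ is positive, the states
in its range are faithful, and $h=E_0^*1$ is injective.
\end{lemma}

\begin{proof}
Let $k$ be the largest $l$ that occurs in \eqref{expansion}, and put
$$
W(t)=\frac1{k!}\sum_je^{\lambda_jt}(G-\lambda_j)^kE_j .
$$
There are $\tau_n\to\infty$ such that $e^{\lambda_j\tau_n}\to1$ for all
$j$. Then $W(t)=\lim_n\tau_n^{-k}R_{t+\tau_n}$, so $W(t)$ is a positive
map for every real $t$. Let $\overline W$ be the mean value of $W$.

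Since $W$ is not identically zero, there is a state $\rho_0$ for which
the nonnegative almost periodic function $\tr W(t)\rho_0$ is not
identically zero. Its mean value is positive, so $\overline W\rho_0\ne0$.
Thus $0$ is one of the $\lambda_j$, and $\overline W=G^kE_0/k!$. Since
$G^{k+1}E_0=0$, we have $R_t\overline W=\overline WR_t=\overline W$.

The operator $h=\overline W^{\,*}1$ is positive and non-zero, and
$e^{\alpha_0t}T_th=h$. By irreducibility $\rho(h)>0$ for every state
$\rho$, so $h$ is injective. The function $t\mapsto(R_t\rho_0)(h)$ is
constant. If $k\ge1$, this gives $(W(t)\rho_0)(h)=0$ for all $t$, and so
$(\overline W\rho_0)(h)=0$, which is impossible. Hence $k=0$ and
$\overline W=E_0$.

Finally, a state $\sigma$ in the range of $E_0$ satisfies
$\sigma(a)=e^{\alpha_0t}\sigma(T_ta)$ for all $t$. By irreducibility it
is faithful.
\end{proof}

In particular,
\begin{equation}\label{mean}
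E_j=\lim_{n\to\infty}\frac1n\int_0^ne^{-\lambda_jt}R_t\,dt .
\end{equation}
The same average tends to $0$ if $\lambda_j$ is replaced by an imaginary
number that is not one of the eigenvalues. We fix a state $\nu$ in the
range of $E_0$.

\subsection{The transformed semigroup}

Let $\II=\{h^{1/2}bh^{1/2}:b\in B(\kk)\}$. Since $h^{1/2}$ has dense
range, $b$ is determined by $c=h^{1/2}bh^{1/2}$, and $b\ge0$ if and only
if $c\ge0$. An operator $c$ belongs to $\II$, with $\|b\|\le C$, exactly
when
\begin{equation}\label{form}
|\langle\phi,c\psi\rangle|\le C\,\|h^{1/2}\phi\|\,\|h^{1/2}\psi\|
\qquad(\phi,\psi\in\kk).
\end{equation}
The space $\II$ is weak* dense in $B(\kk)$, because $h^{1/2}xh^{1/2}=0$
implies $x=0$ for a trace class operator $x$. It is spanned by the
operators $c$ with $0\le c\le h$, so it is preserved by
$R_t^*=e^{\alpha_0t}T_t$. We can therefore define maps $\Phi_t$ on
$B(\kk)$ by
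$$
h^{1/2}\,\Phi_t(b)\,h^{1/2}=R_t^*\big(h^{1/2}bh^{1/2}\big).
$$
They are unital and, again by the density of the range of $h^{1/2}$,
completely positive. In particular they are contractions, and
\eqref{mean} and \eqref{form} show that $E_j^*\II\subseteq\II$. The
positive functional $\pi(b)=\nu(h^{1/2}bh^{1/2})$ is faithful and
invariant under $\Phi_t$.

\begin{lemma}\label{scalar}
If $\Phi_t(b)=b$ for all $t$, then $b$ is a scalar.
\end{lemma}

\begin{proof}
Taking real and imaginary parts and adding a constant, we may assume that
$b\ge0$ and that $0$ is in the spectrum of $b$. Suppose that $b\neq0$.
Then $c=h^{1/2}bh^{1/2}$ is positive and non-zero, and $E_0^*c=c$.

The states in the range of $E_0$ form a compact set, and they are all
faithful. Hence there is $\delta>0$ such that
$\sigma(c)\ge\delta\,\sigma(h)$ for each of them. For an arbitrary state
$\rho$ we deduce
$$
\rho(c)=(E_0\rho)(c)\ge\delta\,(E_0\rho)(h)=\delta\,\rho(h).
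$$
So $c\ge\delta h$ and $b\ge\delta$, a contradiction.
\end{proof}

By Lemma \ref{scalar}, $E_0^*\II=\mathbb Ch$. By weak* density the range
of $E_0^*$ is $\mathbb Ch$. Thus $E_0$ has rank one, and
$E_0\rho=\tr(E_0\rho)\,\nu=\rho(h)\,\nu$.

It remains to exclude an eigenvalue $\lambda_j\neq0$. For such an
eigenvalue, weak* density gives a non-zero element of $E_j^*\II$. Hence
there is $b\ne0$ with $\Phi_t(b)=e^{\lambda_jt}b$ for all $t$. The
Schwarz inequality gives
$$
\Phi_t(b^*b)\ge\Phi_t(b)^*\Phi_t(b)=b^*b .
$$
Applying $\pi$, we see that equality holds. By Lemma \ref{scalar}, $b^*b$
is a positive scalar, so $b^n\ne0$ for all $n\ge1$. For a unital
completely positive map, equality in the Schwarz inequality implies
$\Phi_t(ab)=\Phi_t(a)\Phi_t(b)$ for all $a$ \cite{Choi}. Consequently the
non-zero operators $c_n=h^{1/2}b^nh^{1/2}$ satisfy
$R_t^*c_n=e^{n\lambda_jt}c_n$. By the remark following \eqref{mean},
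every $n\lambda_j$ is one of the finitely many eigenvalues in
\eqref{expansion}. This is impossible.

Therefore \eqref{expansion} reduces to $R_t=E_0+O(e^{-\gamma t})$, which
is (ii). Theorem \ref{gap} is proved. \qed

\section{The birth and death case}\label{sec-bd}

\subsection{The model}

Let $\hh=\bigoplus_{n\ge0}\hh_n$, with $1\le\dim\hh_n<\infty$. The main
example is the Fock space of finitely many bosonic modes. We denote by
$P_n$ the projection onto $\hh_n$, and we put $\Pi_M=P_0+\dots+P_M$ and
$N=\sum_nnP_n$. Unbounded operators are defined on the algebraic sum of
the $\hh_n$, and inequalities between them are inequalities of quadratic
forms on this domain. The letter $C$ denotes constants that may change
from line to line.

The Hamiltonian is a symmetric operator $H$ that maps $\hh_n$ into
$\hh_{n-1}\oplus\hh_n\oplus\hh_{n+1}$, with $\hh_n=\{0\}$ for $n<0$.
There are finitely many jump operators $L_j$, and $L_j$ maps $\hh_n$ into
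$\hh_{n+k_j}$ for some integer $k_j\le1$. The birth and death operators
are
$$
B=\sum_{j:\,k_j=1}L_j^*L_j,\qquad
D=\sum_{j:\,k_j<0}|k_j|\,L_j^*L_j .
$$
We assume that
\begin{equation}\label{linear}
\|P_{n+1}HP_n\|\le Cn\quad(n\ge0),\qquad B\le CN .
\end{equation}
There is no restriction on the blocks $P_nHP_n$, nor on the jumps that
conserve $N$. The formal generator is
$$
\LL(a)=i[H,a]+\sum_j\Big(L_j^*aL_j-\tfrac12L_j^*L_ja
-\tfrac12aL_j^*L_j\Big).
$$

Let $\LL_M$ be the bounded generator obtained by replacing $H$ and $L_j$
with $\Pi_MH\Pi_M$ and $\Pi_ML_j\Pi_M$. Let $S^M_t$ be the corresponding
evolution of states, with generator $\LL_{M*}$. It preserves the states
supported in $\Pi_M\hh$. On this subspace we have, for a real function
$f$,
\begin{equation}\label{LM}
\LL_M(f(N))=\Pi_M\,i[H,f(N)]\,\Pi_M
+\sum_j{\bf 1}_{N+k_j\le M}\big(f(N+k_j)-f(N)\big)L_j^*L_j .
\end{equation}
Put $c_f(n)=\|P_{n+1}HP_n\|\,|f(n+1)-f(n)|$ and $c_f(-1)=0$. The
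commutator only connects neighbouring levels, so the Cauchy--Schwarz
inequality gives
\begin{equation}\label{comm}
\pm\, i[H,f(N)]\le c_f(N)+c_f(N-1).
\end{equation}
A state is called \emph{finite} if it is supported in some $\Pi_M\hh$.

\begin{lemma}\label{construction}
As $M\to\infty$, the maps $S^M_t$ converge strongly, locally uniformly in
$t$, to the predual of a quantum Markov semigroup. For this semigroup the
subspace $\hh_0$ cannot be left.
\end{lemma}

\begin{proof}
For $f(n)=(1+n)^4$, the relations \eqref{linear}, \eqref{LM} and
\eqref{comm} give $\LL_M(f(N))\le Cf(N)$ on $\Pi_M\hh$, uniformly in $M$.
So, for a finite state $\rho$ and large $M$,
\begin{equation}\label{tail}
\tr(P_MS^M_t\rho)\le e^{Ct}\rho(f(N))\,M^{-4}.
\end{equation}

Let $M'>M$, and let $\sigma$ be a state supported in $\Pi_M\hh$. The
difference $(\LL_{M'*}-\LL_{M*})\sigma$ only comes from the block
$P_{M+1}HP_M$ and from the births out of level $M$. It is a sum of a
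bounded number of terms. Each term contains a factor $P_M\sigma$ or
$\sigma P_M$, and by \eqref{linear} the product of the norms of its other
factors is at most $CM$. Hence
$$
\|(\LL_{M'*}-\LL_{M*})\sigma\|_1\le CM\,\|P_M\sigma\|_1
\le CM\,(\tr P_M\sigma)^{1/2}.
$$
Duhamel's formula and \eqref{tail} give
$\|S^{M'}_t\rho-S^M_t\rho\|_1=O(1/M)$, uniformly in $M'>M$ and locally
uniformly in $t$.

The maps $S^M_t$ are contractions and the finite states span a dense
subspace, so the convergence follows. The semigroup property, strong
continuity, complete positivity and conservation of the trace pass to the
limit. By \eqref{linear}, $H$ and the $L_j$ map $\hh_0$ into itself. So
$\hh_0$ cannot be left under $S^M_t$, nor under the limit.
\end{proof}

If $a$ has finitely many non-zero blocks, then $\LL_M(a)=\LL(a)$ for
large $M$. The limit therefore solves the master equation of $\LL$ when
tested against such observables. We let $(T_t)$ be the restriction of the
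limit semigroup to $\kk=\hh_0^\perp$.

\subsection{Linear and superlinear death rates}

The next theorem is a quantum counterpart of the alternative found in
\cite{vanDoorn} between a continuum of quasi-stationary distributions and
a unique one.

\begin{theorem}\label{bd}
Assume \eqref{linear}.
\begin{itemize}
\item[(i)] If $D\le CN$, then \eqref{remote} holds, so that Corollary
\ref{fkmp} applies. If in addition $i[H,N]+B-D\le-\gamma N$ for some
$\gamma>0$, then there is a q.s.s.\ with rate $\alpha$ for every
$\alpha\in(0,\gamma]$.
\item[(ii)] If $D\ge cN^{1+\varepsilon}-C$ for some $c,\varepsilon>0$,
then the decay rate of every state is the rate of a q.s.s. If in addition
$(T_t)$ is irreducible, then the q.s.s.\ is unique and attracts every
state exponentially fast.
\end{itemize}
\end{theorem}

\begin{proof}
We prove the estimates for $S^M_t\rho$, where $\rho$ is a finite state on
$\kk$ and $M$ is large. The final bounds concern bounded observables, so
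they pass to the limit by Lemma \ref{construction}.

(i) Take $f(n)=(1+n)^{-1}$. For $1\le k\le n$ we have
$f(n-k)-f(n)\le k(1+k)f(n)^2$. Also $c_f(n)+c_f(n-1)\le Cf(n)$, and the
births give a non-positive contribution to \eqref{LM}. Since $D\le CN$,
we get $\LL_M(f(N))\le Cf(N)$. As $P_0\le f(N)$, this gives
$\rho(1-Q_t)\le e^{Ct}\rho(f(N))$. By density,
$$
0\le1-Q_t\le e^{Ct}(1+N)^{-1}.
$$
The right-hand side is compact, so \eqref{remote} holds and $\alpha_+=0$.

Under the additional hypothesis, \eqref{LM} gives $\LL_M(N)\le-\gamma N$.
Since $1-P_0\le N$, we obtain $\rho(Q_t)\le e^{-\gamma t}\rho(N)$. Thus,
for $0<\alpha<\gamma$, the space $\DD_\alpha$ contains every $\hh_n$ with
$n\ge1$. Lemma \ref{large} and Proposition \ref{abstract} give
$(0,\gamma]\subseteq\rates$.

(ii) Take first $f(n)={\bf 1}_{n\ge1}$. By \eqref{linear}, the commutator
and the births do not contribute to \eqref{LM}. Therefore
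$\LL_M(1-P_0)\ge-K(1-P_0)$, where
$$
K=\Big\|\sum_{j:\,k_j<0}L_j^*L_jP_{|k_j|}\Big\|<\infty .
$$
It follows that $Q_t\ge e^{-Kt}$. So $\alpha_0$ and all the decay rates
are at most $K$.

Take now $f(n)=n$. We get
$$
\LL_M(N)\le CN-D\le C'-\tfrac c2\,N^{1+\varepsilon}.
$$
By Jensen's inequality, $y(t)=(S^M_t\rho)(N)$ satisfies
$y'\le C'-\frac c2y^{1+\varepsilon}$. Hence, for $t>0$, we have
$y(t)\le Y(t)$ for a finite number $Y(t)$ that depends neither on $\rho$
nor on $M$. Markov's inequality gives $\|T_t(1-\Pi_n)\|\le Y(t)/n$ for all
$n\ge1$. So $d(t)=0$ for $t>0$, and $\alpha_-=\infty$. The conclusions
follow from Theorems \ref{main} and \ref{gap}.
\end{proof}

As an illustration, consider one bosonic mode with annihilation operator
$\mathsf a$, and take
$$
H=F(N)+\Omega\,\big(\mathsf a^*N^{1/2}+N^{1/2}\mathsf a\big),
$$
$$
L_1=\sqrt\delta\,\mathsf a,\qquad
L_2=\sqrt b\,\mathsf a^*\Big(\frac N{N+1}\Big)^{1/2},\qquad
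L_3=\sqrt q\,\mathsf a^2,
$$
where $F$ is an arbitrary real function, $\Omega\in\mathbb R$ and
$\delta,b,q\ge0$. When $\Omega\ne0$ the evolution creates coherences
between different values of $N$, so the populations do not follow a
classical birth and death chain. We have $B=bN$ and
$D=\delta N+2qN(N-1)$, and \eqref{comm} gives
$$
i[H,N]\le|\Omega|\Big(\sqrt{N(N+1)}+\sqrt{N(N-1)}\Big)\le2|\Omega|\,N .
$$
If $q=0$ and $\delta>b+2|\Omega|$, Theorem \ref{bd} (i) provides a
q.s.s.\ for every rate in $(0,\delta-b-2|\Omega|]$. If $q>0$, Theorem
\ref{bd} (ii) provides a q.s.s.\ for all values of the other parameters.

\end{document}
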